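# Importance sampling for McKean–Vlasov equations with relative error bounded uniformly in the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dos Reis, Smith and Tankov proved that a deterministic Girsanov shift is logarithmically efficient for a one-dimensional McKean–Vlasov equation with frozen law, provided a minimax identity holds. We replace the shift by a finite mixture of shifts and prove bounded relative error without that condition. The result allows any dimension, degenerate multiplicative noise, superlinear drift and path-dependent $C^{1,1}$ log-payoffs. The optimal path need not be unique or nondegenerate. We also control the error in the law. With $N$ antithetic particles and $M$ importance samples, the relative mean square error is at most $C(1/M+1/N)$, uniformly in the noise level.

## 1. Introduction

Let $W$ be an $m$-dimensional Brownian motion and let $\varepsilon\in(0,1]$. In $\mathbb R^d$ consider

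$$dX_t=b(t,X_t,\mu_t)\,dt+\sqrt\varepsilon\,\sigma(t,X_t,\mu_t)\,dW_t,\qquad X_0=x_0,\quad \mu_t=\mathrm{Law}(X_t),\quad t\in[0,1].\tag{1}$$

We want to estimate $\alpha=E\,e^{F(X)/\varepsilon}$. At $\varepsilon=1$ this is the expectation of the payoff $e^F$. An unbiased estimator is *asymptotically optimal* if its second moment is $e^{o(1/\varepsilon)}\alpha^2$. It has *bounded relative error* if its second moment is $O(\alpha^2)$. The first property still allows the required sample size to grow faster than every power of $1/\varepsilon$.

### Previous results

Dos Reis, Smith and Tankov [1], building on [2, 3], introduced the decoupling algorithm. It replaces $\mu$ by the empirical flow of a particle system, freezes that flow, and applies a deterministic shift. Their Theorem 4.7 treats $d=1$ and constant $\sigma$. It says that the shift solving a certain control problem is asymptotically optimal for the frozen equation *if* a minimax identity holds. In general this identity must be checked numerically. Their Theorem 4.9 is a similar conditional statement for one particle in a system of fixed size. Neither theorem controls the error in the law.

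Ben Rached, Haji-Ali, Subbiah Pillai and Tempone [4, 5, 6] combine decoupling with a feedback control obtained from a PDE, for terminal payoffs. For relative tolerance $\mathrm{TOL}$ they reach complexity $\mathrm{TOL}^{-2}\log^2\mathrm{TOL}^{-1}$ in [6]. This concerns a fixed problem and rests on assumed bias and variance bounds. The dependence of the constants on the rarity is not estimated. Bezemek and Heldman [7] treat a different regime, namely large deviations of the empirical measure as $N\to\infty$.

For ordinary diffusions, suitable subsolutions of a Hamilton–Jacobi equation give asymptotic optimality [8]. Vanden-Eijnden and Weare [9] obtain even vanishing relative error for terminal payoffs, in regions where the Hamilton–Jacobi solution is smooth; see also [10]. Mixtures of exponential tilts are a classical route to logarithmic efficiency [11, 12, 13]. Li, Reimann, Schorlepp and Stadler [14] recently gave sharp asymptotics and improved samplers for threshold probabilities of a small Gaussian input, with applications to discretised SDEs.

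### What is new

- **Theorem 1** gives bounded relative error for any frozen flow, with no minimax, concavity, ellipticity, uniqueness or nondegeneracy hypothesis. To my knowledge this is new even for ordinary SDEs.
- **Theorem 2** treats the true equation (1), including the particle error. The numbers of particles and samples needed for a given relative accuracy do not depend on $\varepsilon$.
- **Theorem 3** treats probabilities for a frozen flow. The relative second moment is $O(\varepsilon^{-1/2-\eta})$ for every $\eta>0$, and the exponent $1/2$ is optimal for mixtures of shifts.

These theorems assume more smoothness than [1]. Proposition 4 gives unconditional asymptotic optimality under exactly the hypotheses of [1]. Proposition 5 shows that our smoothness assumption on $F$ cannot be weakened on the Hölder scale.

As in [1], we assume that SDEs are simulated exactly and that deterministic control problems are solved exactly. The sampler needs polynomially many such problems to be solved in advance, and the exponent may be large. Proposition 5 shows that no fixed power of $1/\varepsilon$ bounds the number of shifts needed for all problems.

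## 2. Results

We write $\|\cdot\|$ for the supremum norm on paths, $X_t^*=\sup_{s\le t}|X_s|$, and $\|\cdot\|_p$ for the $L^p(P)$ norm. The Wasserstein distance on $\mathcal P_2(\mathbb R^d)$ is $\mathcal W_2$. Let $H=L^2([0,1];\mathbb R^m)$, with norm $|\cdot|$, and put $W(u)=\int_0^1u\cdot dW$.

Fix constants $L$, $q\ge1$ and $a\in[0,2)$.

**(A)** The functions $b,\sigma,\partial_xb,\partial_x\sigma$ are jointly continuous. The quantities $|\sigma|$, $|\partial_x\sigma|$ and $|\partial_xb(t,0,\mu)|$ are at most $L$. Moreover,

$$\langle x-y,\,b(t,x,\mu)-b(t,y,\mu)\rangle\le L|x-y|^2,$$

$$|b(t,x,\mu)-b(t,x,\nu)|+|\sigma(t,x,\mu)-\sigma(t,x,\nu)|\le L\,\mathcal W_2(\mu,\nu),$$

$$|\partial_x(b,\sigma)(t,x,\mu)-\partial_x(b,\sigma)(t,y,\mu)|\le L(1+|x|^q+|y|^q)|x-y|.$$

**(F)** The functional $F:C([0,1];\mathbb R^d)\to\mathbb R$ is Fréchet differentiable, $F(x)\le L(1+\|x\|^a)$, and

$$\|DF(x)-DF(y)\|\le L(1+\|x\|^q+\|y\|^q)\|x-y\|.\tag{2}$$

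Under (A), equation (1) is well posed [15, Theorem 3.3]. Theorem 2 also needs smooth dependence on the law.

**(M)** There is a $C^1$ map $\kappa$ from $\mathbb R^d$ to a separable Hilbert space, with $D\kappa$ bounded and Lipschitz, such that

$$|b(t,x,\mu)-b(t,x,\nu)|+|\sigma(t,x,\mu)-\sigma(t,x,\nu)|\le(1+|x|^q)\Big|\int\kappa\,d(\mu-\nu)\Big|.$$

The Kuramoto model and both payoffs of [1, Section 5] satisfy all three hypotheses, with $\kappa$ a multiple of $(\cos,\sin)$. Condition (M) also holds for coefficients that are Lipschitz functions of $\int K(x,y)\mu(dy)$ with $K\in C_b^\infty$. Take $\kappa(y)=C(1+|\cdot|^2)^{-d}K(\cdot,y)$ in the Sobolev space $H^d(\mathbb R^d)$.

### The cell sampler

Fix a $\mathcal W_2$-continuous flow $\nu$, for example a realised empirical flow. Let $X^\nu$ solve (1) with $\nu_t$ in place of $\mu_t$, and put $\alpha^\nu=E\,e^{F(X^\nu)/\varepsilon}$. For $u\in H$, let $x^u$ solve

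$$\dot x=b(t,x,\nu_t)+\sigma(t,x,\nu_t)u_t,\qquad x(0)=x_0.$$

Define

$$J(u)=F(x^u)-\tfrac12|u|^2,\qquad \frac{dP_u}{dP}=\exp\Big(\frac{W(u)}{\sqrt\varepsilon}-\frac{|u|^2}{2\varepsilon}\Big).$$

We call $P_u$ a *shift*. The sampler of [1] is the shift by a global maximiser of $J$. We instead maximise $J$ separately on small cells.

Choose $\rho\ge1$ and $n\in\mathbb N$, and put $k=mn$. Let $e_1,\dots,e_k\in H$ be the functions $\sqrt n\,1_{[(i-1)/n,\,i/n)}$ times the coordinate vectors of $\mathbb R^m$. Put

$$\Pi u=(\langle u,e_i\rangle)_{i\le k},\qquad \xi=(W(e_i))_{i\le k}.$$

Thus $\xi$ is a standard Gaussian vector of normalised increments. For $j\in\mathcal J=\{j\in\mathbb Z^k:\sqrt\varepsilon|j|\le\rho\}$, set

$$A_j=\{\xi\in j+[0,1)^k\},\qquad u_j\in\operatorname{argmax}\{J(u):\Pi u\in\sqrt\varepsilon\,(j+[0,1]^k)\},$$

$$w_j=e^{J(u_j)/\varepsilon},\qquad S=\sum_{j\in\mathcal J}w_j,\qquad \pi_j=\frac{w_j}{2S}.$$

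Maximisers exist (Section 4), and any choice will do. There are at most $(3\rho)^k\varepsilon^{-k/2}$ cells. Add one more index $*$, with $A_*=(\bigcup_{\mathcal J}A_j)^c$, $u_*=0$ and $\pi_*=1/2$. This is a defensive component in the sense of [16].

To produce a sample, draw $j\in\mathcal J\cup\{*\}$ with probability $\pi_j$, draw $W$ under $P_{u_j}$, and return

$$Z=\frac{1_{A_j}}{\pi_j}\,\frac{dP}{dP_{u_j}}\;e^{F(X^\nu)/\varepsilon}.\tag{3}$$

Each sample uses one path and one likelihood ratio. Write $\mathbf E$ for expectation under the sampling procedure. Since the events $A_j$ form a partition, $\mathbf EZ=\alpha^\nu$.

**Theorem 1.** *Assume (A) and (F). Fix $\nu$ and $p\ge2$. There are $\rho,n,C$ such that*

$$\mathbf EZ^p\le C(\alpha^\nu)^p\qquad\text{for all }\varepsilon\in(0,1].$$

The usual estimator $e^{F/\varepsilon}dP/dQ$ for the mixture $Q=\sum_j\pi_jP_{u_j}$ equals $\mathbf E[Z\mid W]$. It therefore satisfies the same bound.

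### The full algorithm

Let $\bar x$ solve $\dot{\bar x}=b(t,\bar x,\delta_{\bar x})$ with $\bar x_0=x_0$, and put $\nu^0_t=\delta_{\bar x_t}$.

1. Compute $(u_j,\pi_j)$ for the flow $\nu^0$, using the parameters of Theorem 1 for $p=2$.
2. Simulate, from $x_0$, the particles
$$dX^i_t=b(t,X^i_t,\mu^N_t)\,dt+\sqrt\varepsilon\,\sigma(t,X_t^i,\mu^N_t)\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}.$$
3. Given the particles, draw $M$ independent samples (3), with $X^{\mu^N}$ in place of $X^\nu$. Let $\hat\theta$ be their mean.

The particles are *antithetic* if $N$ is even, $W^1,\dots,W^{N/2}$ are independent, and $W^{i+N/2}=-W^i$. This pairing is considered, for example, in [17].

**Theorem 2.** *Assume (A), (F) and (M). There are $C,N_0$ such that the following hold for all $\varepsilon\in(0,1]$ and $M\ge1$.*

*(i) For antithetic particles with $N\ge N_0$,*
$$\mathbf E\,\big|\hat\theta/\alpha-1\big|^2\le C\Big(\frac1M+\frac1N\Big).$$

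*(ii) For independent $W^1,\dots,W^N$ with $\varepsilon N\ge N_0$,*
$$\mathbf E\,\big|\hat\theta/\alpha-1\big|^2\le C\Big(\frac1M+\frac1{\varepsilon N}\Big).$$

### Probabilities, continuous payoffs and sharpness

**Theorem 3.** *Assume (A) and fix $\nu$. Let $g$ be a differentiable path functional satisfying (2), and put $G(u)=g(x^u)$. Suppose that $G(0)<0$, that $I=\inf\{\frac12|u|^2:G(u)\ge0\}$ is finite, and that $\nabla G\ne0$ at every minimiser.*

*For each $\eta>0$ there are $\Lambda,\rho,n,C$ with the following property. Build the sampler from $F=\Lambda\min(g,0)$, and replace $e^{F/\varepsilon}$ in (3) by $1_{\{g(X^\nu)\ge0\}}$. Then $Z$ is unbiased for $p_\varepsilon=P(g(X^\nu)\ge0)$, and for small $\varepsilon$,*

$$\mathbf EZ^2\le C\varepsilon^{-1/2-\eta}p_\varepsilon^2.$$

The next result is a path-space version of the universal simulation distributions of [13].

**Proposition 4.** *Let $\Psi:C_0([0,1];\mathbb R^m)\to[-\infty,\infty)$ be continuous and not identically $-\infty$, with $\Psi(w)\le L(1+\|w\|^a)$. Let $n=n_\varepsilon\to\infty$ through powers of two, with $\varepsilon n\log(1/\varepsilon)\to0$. Let $Q$ be the mixture of the shifts $P_u$ with $u=\sum_iz_ie_i$ and $z$ standard Gaussian. Then $e^{\Psi(\sqrt\varepsilon W)/\varepsilon}dP/dQ$ is asymptotically optimal for $E\,e^{\Psi(\sqrt\varepsilon W)/\varepsilon}$.*

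Section 6 of [1] verifies these hypotheses on $\Psi$ for the functionals in both of its main theorems.

**Proposition 5.** *Let $d=m=1$. In (a)–(c), take $X=\sqrt\varepsilon W$, let $Q$ be a mixture of shifts, possibly depending on $\varepsilon$, and let $\mathsf R$ be the relative second moment of its estimator. For small $\varepsilon$:*

*(a) For every $k$ there is an $F$ satisfying (F) such that $\mathsf R\ge c\exp(cK^{-2/k}/\varepsilon)$ whenever $Q$ has at most $K$ components.*

*(b) If $F(x)=-\int_0^1|x_t|^s\,dt$ with $1<s<2$, then $\mathsf R\ge c\exp(c\,\varepsilon^{-(2-s)/(2+s)})$ for every $Q$.*

*(c) For $P(X_1\ge1)$, we have $\mathsf R\ge c\,\varepsilon^{-1/2}$ for every $Q$.*

*(d) There is a model satisfying (A), (F) and (M) for which independent particles give $\mathbf E|\hat\theta/\alpha-1|^2\ge e^{c/(\varepsilon N)}-1$ for every $M$.*

In example (a), no bounded number of shifts is asymptotically optimal, and bounded relative error requires at least $c\,\varepsilon^{-k/2}$ shifts. In example (b), $DF$ is Hölder of order $s-1$.

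## 3. Two moment estimates

Constants never depend on $\varepsilon$, $N$ or $M$. For a real continuous local martingale $\mathcal M$ starting at zero, we use the standard bounds

$$\|\mathcal M^*_t\|_p\le C\sqrt p\,\|\langle\mathcal M\rangle_t^{1/2}\|_p\quad(p\ge1),\qquad P\Big(\sup_t\big(\mathcal M_t-\tfrac12\langle\mathcal M\rangle_t\big)\ge y\Big)\le e^{-y}.\tag{4}$$

See [18] for the order $\sqrt p$. If $\mathcal M$ is $\mathbb R^d$-valued with total quadratic variation at most $v$, the second bound gives

$$P(\|\mathcal M\|\ge y)\le2d\,e^{-y^2/(2dv)}.\tag{5}$$

For a fixed flow $\nu$, let $X^u$ solve the frozen equation with the additional drift $\sigma u$.

**Lemma 6.** *Let $X$ be any of the following: $X^u$ with $|u|\le r$, the solution of (1), a particle $X^i$, or $X^{\mu^N}$. Then $\|X_1^*\|_p^2\le C(1+\varepsilon p)$ for all $p\ge2$. Consequently, for $R,\lambda>0$,*

$$P(\|X\|>R)\le e^{(C-cR^2)/\varepsilon},\qquad E\,e^{\lambda F(X)/\varepsilon}\le e^{C_\lambda/\varepsilon},\qquad E\,e^{F(X)/\varepsilon}\ge e^{-C/\varepsilon}.\tag{6}$$

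*Proof.* Let $\nu$ denote the flow in the coefficients. Itô's formula and (A) give

$$|X_t|^2\le C+C\int_0^t\big(|X_s|^2+\mathcal W_2(\nu_s,\delta_0)^2\big)ds+2\sqrt\varepsilon\int_0^tX_s\cdot\sigma\,dW_s.$$

Put $\varphi(t)=\|X_t^*\|_p^2$ and take $L^{p/2}$ norms, after the usual localisation. By (4), the last term contributes at most $C\sqrt{\varepsilon p\,\varphi(t)}$. Hence

$$\varphi(t)\le C(1+\varepsilon p)+C\int_0^t\big(\varphi(s)+\|\mathcal W_2(\nu_s,\delta_0)\|_p^2\big)ds.$$

The Wasserstein term is bounded for a fixed flow. It is at most $\varphi(s)$ for (1), and at most $\max_i\|X^i_s\|_p^2$ for $\mu^N$. Gronwall's lemma proves the moment bound, treating the particles before $X^{\mu^N}$.

Summing the exponential series gives $E\,e^{c\|X\|^2/\varepsilon}\le e^{C/\varepsilon}$. This implies the first two bounds in (6), since $a<2$. The third follows from Jensen's inequality and the polynomial growth of $|F|$. ∎

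**Lemma 7.** *Let $d\Xi=\beta\,dt+\sqrt\varepsilon\,\Sigma\,dW$, with $\Xi_0=0$ and $\Xi_1^*\in L^p$. Suppose that, for nonnegative processes $v,v'$,*

$$\langle\Xi,\beta\rangle\le C|\Xi|^2+|\Xi|v,\qquad|\Sigma|\le C|\Xi|+v'.$$

*If $2\le p\le\Theta/\varepsilon$, then*

$$\|\Xi_t^*\|_p^2\le C_\Theta\int_0^t\big(\|v_s\|_p^2+\varepsilon p\|v'_s\|_p^2\big)ds.$$

*Proof.* Put $\varphi(t)=\|\Xi_t^*\|_p^2$. Itô's formula, (4), and the Hölder and Minkowski inequalities give

$$\varphi(t)\le C\int_0^t\big(\varphi(s)+\|v_s\|_p^2+\varepsilon\|\Sigma_s\|_p^2\big)ds+C\Big(\varepsilon p\,\varphi(t)\int_0^t\|\Sigma_s\|_p^2\,ds\Big)^{1/2}.$$

Apply Young's inequality, use $\varepsilon p\le\Theta$, and conclude by Gronwall's lemma. ∎

## 4. The Taylor remainder on a cell

Fix $\nu$ and omit it from the coefficients. Put $f(u)=F(x^u)$. By (A), $\|x^u\|\le C(1+|u|)$. Thus $J$ is bounded on bounded sets, and

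$$J(u)\le C-\tfrac14|u|^2.\tag{7}$$

Define $\Gamma_ty=\partial_xb(t,x^u_t)y+(\partial_x\sigma(t,x^u_t)y)u_t$, and let $\dot\Phi=\Gamma\Phi$ with $\Phi_0=\mathrm{Id}$. On bounded sets of controls, $\int_0^1|\Gamma_t|dt$ is bounded, and Gronwall's lemma gives

$$x^{u+v}_t-x^u_t=\Phi_t\int_0^t\Phi_s^{-1}\sigma(s,x^u_s)v_s\,ds+O(|v|^2).$$

Represent $DF(x^u)$ by a vector measure $\mathfrak m$ on $[0,1]$. Then $f$ is differentiable, with

$$\nabla f(u)_s=\sigma(s,x_s^u)^\top\int_{[s,1]}(\Phi_t\Phi_s^{-1})^\top\mathfrak m(dt).$$

Let $Y^0$ solve $dY^0=\Gamma Y^0dt+\sigma(t,x^u)dW$ with $Y_0^0=0$. The stochastic Fubini theorem gives $DF(x^u)Y^0=W(\nabla f(u))$.

Along a weakly convergent sequence of controls, $x^u$ and $\Phi$ converge uniformly. Indeed, they are bounded and equicontinuous, and one can pass to the limit in their integral equations, which are affine in $u$. Hence $f$ is weakly sequentially continuous, and $\nabla f$ maps weakly convergent sequences to norm-convergent ones. Together with (7), this shows that the maximisers $u_j$ exist.

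Define the remainder $\mathcal R^u$ by

$$F(X^u)=f(u)+\sqrt\varepsilon\,W(\nabla f(u))+\varepsilon\,\mathcal R^u.\tag{8}$$

This expansion is classical in the Laplace method on Wiener space [19, 20]. In general $\mathcal R^u$ has uniformly bounded exponential moments only of small order. We show that confining finitely many increments of $W$ raises this order as far as we like. The first step is a quantitative form of Azencott's argument of freezing the diffusion coefficient.

**Lemma 8.** *For all $r,R,\lambda>0$ there is $K$ such that, for $|u|\le r$ and $\varepsilon\in(0,1]$,*

$$E\big[e^{\lambda|\mathcal R^u|-K\|W\|^2};\ \|X^u\|\le R\big]\le K.$$

*Proof.* Write $X=X^u$ and $x=x^u$. Enlarge $R$ so that $\|x\|<R$ whenever $|u|\le r$. Let $\tau=\inf\{t:|X_t|>R\}\wedge1$, and put

$$Y_t=\frac{X_{t\wedge\tau}-x_{t\wedge\tau}}{\sqrt\varepsilon},\qquad\mathcal M_t=\int_0^{t\wedge\tau}\sigma(s,X_s)\,dW_s.$$

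Then $\|Y\|^2\le4R^2/\varepsilon$. Gronwall's lemma also gives $\|Y\|\le C_0\|\mathcal M\|$, with $C_0=C_0(r,R)$.

*Step 1. For each $\lambda'>0$ there is $K'$ such that*

$$E\,e^{\lambda'\|Y\|^2-K'\|W\|^2}\le K'.\tag{9}$$

Take $\eta>0$ and $\ell\in\mathbb N$, to be chosen in that order. Put $\underline s=\lfloor\ell s\rfloor/\ell$ and

$$h_s=\sigma(s,X_s)-\sigma(\underline s,X_{\underline s}),\qquad\Omega_0=\{|h_s|\le\eta\text{ for all }s\le\tau\}.$$

Let $\tilde{\mathcal M}_t=\int_0^{t\wedge\tau}h_s1_{\{|h_s|\le\eta\}}dW_s$. The stochastic integral of the step process $\sigma(\underline s,X_{\underline s})$ is bounded by $2\ell L\|W\|$. So, almost surely on $\Omega_0$,

$$\|Y\|^2\le8C_0^2\ell^2L^2\|W\|^2+2C_0^2\|\tilde{\mathcal M}\|^2.$$

By (5), we can choose $\eta$, independently of $\ell$, so that $E\exp(2\lambda'C_0^2\|\tilde{\mathcal M}\|^2)\le C$. The contribution of $\Omega_0$ to (9) is then bounded once $K'\ge8\lambda'C_0^2\ell^2L^2$.

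By uniform continuity, there is $\theta>0$ such that, on the ball of radius $R$, the value of $\sigma$ changes by at most $\eta$ when time changes by at most $\theta$ and space by at most $2\theta$. Before $\tau$, the drift moves $X$ by at most $C\ell^{-1/2}$ in one grid interval. For large $\ell$, the event $\Omega_0^c$ therefore forces $\sqrt\varepsilon\mathcal M$ to move by at least $\theta$ in some grid interval. By (5),

$$P(\Omega_0^c)\le2d\ell\exp\Big(-\frac{\theta^2\ell}{2dL^2\varepsilon}\Big).$$

Choose $\ell$ so large that also $\theta^2\ell/(2dL^2)\ge4\lambda'R^2$. Then $\Omega_0^c$ contributes at most $2d\ell$. This proves (9).

*Step 2.* On $[0,\tau]$, the process $U=(Y-Y^0)/\sqrt\varepsilon$ satisfies

$$U_t=\int_0^t(\Gamma_sU_s+\psi_s)\,ds+\mathcal N_t,\qquad\mathcal N_t=\int_0^{t\wedge\tau}\frac{\sigma(s,X_s)-\sigma(s,x_s)}{\sqrt\varepsilon}\,dW_s.$$

Taylor's formula gives $|\psi_s|\le C(1+|u_s|)|Y_s|^2$. On $\{\|X\|\le R\}$ we have $\tau=1$ and $\mathcal R^u=DF(x)U+O(\|Y\|^2)$. On that event, Gronwall's lemma gives

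$$|\mathcal R^u|\le C(\|Y\|^2+\|\mathcal N\|).$$

The total quadratic variation of $\mathcal N$ is at most $L^2\|Y\|^2$. Apply the second bound in (4) to each coordinate of $\pm2\lambda''\sqrt d\,\mathcal N$. This gives

$$E\exp\big(\lambda''\|\mathcal N\|-d(\lambda''L)^2\|Y\|^2\big)\le4d\qquad\text{for all }\lambda''>0.$$

Take $\lambda''=2C\lambda$ and $\lambda'=2C\lambda+d(\lambda''L)^2$. The lemma follows from this bound, (9), and Cauchy–Schwarz. ∎

**Corollary 9.** *The family $\{\mathcal R^u:|u|\le r,\ \varepsilon\le1\}$ is tight. Given $r,R,\lambda$, every sufficiently large $n$ satisfies*

$$\sup_{|u|\le r,\ \varepsilon\le1}E\big[e^{\lambda|\mathcal R^u|};\ \|X^u\|\le R,\ |\xi|_\infty\le1\big]<\infty.\tag{10}$$

*Proof.* Tightness follows from Lemma 8 with $\lambda=1$, since $\|X^u\|$ and $\|W\|$ are tight.

For (10), let $K$ be the constant of Lemma 8 for $2\lambda$. By Cauchy–Schwarz, it suffices to show that $E[e^{K\|W\|^2};|\xi|_\infty\le1]<\infty$. Write $W$ as its piecewise linear interpolation on the grid of mesh $1/n$, plus a process $B$ made of Brownian bridges. On $\{|\xi|_\infty\le1\}$ we have $\|W\|^2\le2mn+2\|B\|^2$. The bridge tail bound gives

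$$P(\|B\|>y)\le2mn\,e^{-2ny^2/m}.$$

So any $n>mK$ works. ∎

Lemma 8 and Corollary 9 use only condition (2) on the functional.

## 5. Proof of Theorem 1

Write $X=X^\nu$. Constants may depend on $p$, and $C_n$ denotes a constant that may also depend on $\rho,R,n$. Put

$$\mathcal L=\sum_{j\in\mathcal J\cup\{*\}}\frac{1_{A_j}}{\pi_j}\frac{dP}{dP_{u_j}}.$$

Then $\mathbf EZ^p=E[\mathcal L^{p-1}e^{pF(X)/\varepsilon}]$.

*Step 1: choice of parameters.* The control $\sqrt\varepsilon\sum_ij_ie_i$ is admissible for cell $j$ and has norm at most $\rho$. By (7), there is $r=r(\rho)$, **independent of $n$**, such that $|u_j|\le r$ and $|J(u_j)|\le r$.

We have $\#\mathcal J\le C_ne^{1/\varepsilon}$, $\pi_j\ge e^{-2r/\varepsilon}/(2\#\mathcal J)$, and $E(dP/dP_u)^s=e^{s(s+1)|u|^2/(2\varepsilon)}$. Therefore

$$\|\mathcal L\|_s\le C_{n,s}\,e^{C(\rho,s)/\varepsilon}\qquad(s\ge1),\tag{11}$$

with an exponent independent of $n$.

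On $A_*$ we have $\mathcal L=2$ and $|\xi|^2\ge\rho^2/(2\varepsilon)-k$. Hence $P(A_*)\le C_ne^{-\rho^2/(8\varepsilon)}$.

Let $\Theta_0>0$. By Hölder's inequality, (6) and (11), we can choose first $\rho$ and then $R$, both independent of $n$, so that

$$E\big[\mathcal L^{p-1}e^{pF(X)/\varepsilon};\ A_*\cup\{\|X\|>R\}\big]\le C_ne^{-\Theta_0/\varepsilon}.\tag{12}$$

Using (6), take $\Theta_0$ with $e^{-\Theta_0/\varepsilon}\le(\alpha^\nu)^p$. Finally fix $n$ so that (10) holds with $\lambda=p$.

*Step 2: upper bound on each cell.* Under $P_{u_j}$, the process $\tilde W=W-\varepsilon^{-1/2}\int_0^\cdot u_j\,ds$ is a Brownian motion. The pair $(X,\tilde W)$ has the law of $(X^{u_j},W)$ under $P$. Let $\tilde\xi=\xi-\Pi u_j/\sqrt\varepsilon$ and $\tilde{\mathcal R}$ be the corresponding increments and remainder.

The admissible set of cell $j$ is convex and invariant under translation by $\ker\Pi$. The first-order condition at $u_j$ therefore gives $\gamma\in\mathbb R^k$ with

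$$\nabla J(u_j)=\sum_i\gamma_ie_i,\qquad\gamma\cdot(z-\Pi u_j)\le0\quad\text{for all }z\in\sqrt\varepsilon(j+[0,1]^k).$$

By (8),

$$e^{F(X)/\varepsilon}\frac{dP}{dP_{u_j}}=w_j\exp\Big(\frac{\gamma\cdot\tilde\xi}{\sqrt\varepsilon}+\tilde{\mathcal R}\Big).\tag{13}$$

On $A_j$ we have $\gamma\cdot\tilde\xi\le0$ and $|\tilde\xi|_\infty\le1$. Thus (10) and (12) give

$$\mathbf EZ^p\le C_n\sum_{j\in\mathcal J}\pi_j^{1-p}w_j^p+C_n(\alpha^\nu)^p\le C_n\big(S^p+(\alpha^\nu)^p\big).$$

*Step 3: a matching lower bound.* Let $B_j=\{|\xi-\Pi u_j/\sqrt\varepsilon|_\infty\le1\}$. Each outcome lies in at most $4^k$ of these events.

By symmetry, the event $B_j\cap\{\gamma\cdot\tilde\xi\ge0\}$ has $P_{u_j}$-probability at least $2c_n$, where $c_n=\frac14P(|\xi|_\infty\le1)$. By tightness, there is $y$ such that $P_{u_j}(\tilde{\mathcal R}<-y)\le c_n$ for all $j$ and $\varepsilon$. Then (13) gives

$$E[e^{F(X)/\varepsilon};B_j]\ge c_ne^{-y}w_j.$$

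Summing over $j$ yields $S\le C_n\alpha^\nu$. Together with Step 2, this proves the theorem. ∎

## 6. Proof of Theorem 2

Put $\delta=N^{-1/2}$ in case (i) and $\delta=(\varepsilon N)^{-1/2}$ in case (ii). For two flows, define

$$\Delta_t(\nu,\nu')=\sup_x\frac{|b(t,x,\nu_t)-b(t,x,\nu'_t)|+|\sigma(t,x,\nu_t)-\sigma(t,x,\nu'_t)|}{1+|x|^q}.$$

In Steps 1–3 we take $2\le p\le\Theta/\varepsilon$. Constants depend on $\Theta$ but not on $p$. Since $\Theta$ is arbitrary, each estimate may also be used at fixed multiples of $p$. By Lemma 6, fixed powers of the processes have bounded $L^p$ norms in this range.

*Step 1: an antithetic pair.* Let $X^\pm$ solve (1) driven by $\pm W$. Apply Lemma 7 to $X^\pm-\bar x$, with $v_t=L\|X^\pm_t-\bar x_t\|_2$ and $v'=L$. Gronwall's lemma gives

$$\|X^\pm_t-\bar x_t\|_p\le C\sqrt{\varepsilon p}.\tag{14}$$

Put

$$\Xi=X^++X^--2\bar x,\qquad\zeta=\kappa(X^+)+\kappa(X^-)-2\kappa(\bar x),\qquad V=|X^+-\bar x|^2+|X^--\bar x|^2.$$

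Taylor's formula gives $|\zeta|\le C(|\Xi|+V)$. By (M),

$$\Delta_t(\mu,\nu^0)\le\tfrac12|E\zeta_t|\le C(\|\Xi_t\|_p+\varepsilon).$$

The drift of $\Xi$ is $\partial_xb(t,\bar x_t,\mu_t)\Xi_t$ plus an error of size at most

$$v_t=C(1+|X_t^+|^q+|X_t^-|^q)V_t+C\Delta_t(\mu,\nu^0).$$

By (14), $\|v_t\|_p\le C(\varepsilon p+\|\Xi_t\|_p)$. For the diffusion coefficient we may take $v'=L|X^+-X^-|$, and $\|v_t'\|_p\le C\sqrt{\varepsilon p}$. Lemma 7 and Gronwall's lemma give $\|\Xi_t\|_p\le C\varepsilon p$. Hence

$$\|\zeta_t\|_p\le C\varepsilon p,\qquad\Delta_t(\mu,\nu^0)\le C\varepsilon.\tag{15}$$

*Step 2: sums.* Let $\zeta_1,\dots,\zeta_l$ be i.i.d. Hilbert-valued variables with $\|\zeta_1\|_s\le\omega s$ for $2\le s\le2p$. We claim that

$$\Big\|\sum_i(\zeta_i-E\zeta_i)\Big\|_p\le C\omega p\sqrt l.\tag{16}$$

Choose an even integer $p'\in[p,2p]$ and symmetrise with independent signs $\epsilon_i$. Expanding the power and bounding inner products by products of norms gives

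$$E\Big|\sum_i\epsilon_i\zeta_i\Big|^{p'}\le E\Big(\sum_i\epsilon_i|\zeta_i|\Big)^{p'}.$$

The right side is a polynomial, with nonnegative coefficients, in the even moments of $|\zeta_1|$. These satisfy $E|\zeta_1|^s\le(e\omega)^ss!$. So the right side is at most $(e\omega)^{p'}ET^{p'}$, where $T$ is a sum of $l$ independent variables with density $e^{-|x|}/2$. Finally,

$$E\cosh\frac{T}{2\sqrt l}=\Big(1-\frac1{4l}\Big)^{-l}\le\frac43.$$

Thus $\|T\|_{p'}\le Cp\sqrt l$, which proves (16).

*Step 3: the particles.* Let $\bar X^i$ solve (1) driven by $W^i$, and let $\bar\mu^N$ be the empirical flow of these processes. Put $\chi_t=|\int\kappa\,d(\bar\mu^N_t-\mu_t)|$.

In case (i), apply (16) to the $N/2$ pairs, with $\omega=C\varepsilon$ from (15). In case (ii), apply it to $\kappa(\bar X^i_t)-\kappa(\bar x_t)$, with $\omega=C\sqrt\varepsilon$ from (14). In both cases $\|\chi_t\|_p\le C\varepsilon p\delta$.

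Apply Lemma 7 to $X^i-\bar X^i$, with

$$v_t=v'_t=L\,\mathcal W_2(\mu^N_t,\bar\mu^N_t)+(1+|\bar X^i_t|^q)\chi_t.$$

We have $\|\mathcal W_2(\mu^N_t,\bar\mu^N_t)\|_p\le\max_i\|X^i_t-\bar X^i_t\|_p$, so Gronwall's lemma bounds this maximum by $C\varepsilon p\delta$. Also $\Delta_t(\mu^N,\mu)\le L\,\mathcal W_2(\mu^N_t,\bar\mu^N_t)+\chi_t$. Therefore

$$D:=\Big(\int_0^1\Delta_t(\mu^N,\mu)^2dt\Big)^{1/2}\qquad\text{satisfies}\qquad\|D\|_p\le C_1\varepsilon p\delta.\tag{17}$$

Let $\mathcal F^N$ be the $\sigma$-field of the particles. Drive $\hat X=X^{\mu^N}$, $X=X^\mu$ and $X^\circ=X^{\nu^0}$ by the same $W$, independent of $\mathcal F^N$. Apply Lemma 7 conditionally on $\mathcal F^N$, with $v=v'=(1+|X|^q)\Delta(\mu^N,\mu)$. Apply it in the same way to $X^\circ-X$, using (15). We obtain

$$E\big[\|\hat X-X\|^p\mid\mathcal F^N\big]^{1/p}\le CD,\qquad\|(X-X^\circ)_1^*\|_p\le C\varepsilon.\tag{18}$$

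*Step 4: a good event.* Put $D'=D/(eC_1\varepsilon\delta)$ and $\mathcal D=\{D'\le\Theta/\varepsilon\}$. By (17), $P(D'>p)\le e^{-p}$ for $2\le p\le\Theta/\varepsilon$. Hence $E[e^{D'/2};\mathcal D]\le C$. For any fixed $C_2$, it follows that

$$E[e^{C_2D/\varepsilon};\mathcal D]\le C\qquad\text{if }\delta\le(2eC_1C_2)^{-1}.\tag{19}$$

Use (6), and Markov's inequality in (18) with $p=\Theta/\varepsilon$. For a suitable $K=K(\Theta)$, the event

$$\mathcal G=\mathcal D\cap\big\{\|\hat X\|,\|X\|,\|X^\circ\|\le K,\ \ \|\hat X-X\|\le KD,\ \ \|X-X^\circ\|\le K\varepsilon\big\}$$

satisfies $P(\mathcal G^c)\le6e^{-\Theta/\varepsilon}$. On $\mathcal G$,

$$|F(\hat X)-F(X)|\le CD,\qquad|F(X)-F(X^\circ)|\le C\varepsilon.\tag{20}$$

The exponents in (6) and (11) do not depend on $\Theta$ or $N$. By Hölder's inequality, we may therefore fix $\Theta\ge16$ so large that

$$\begin{gathered}E[e^{F(X^\circ)/\varepsilon};\mathcal G^c]\le C\alpha,\qquad E[\mathcal Le^{2F(\hat X)/\varepsilon};\mathcal G^c]\le C\alpha^2,\\ \big\|e^{F(\hat X)/\varepsilon}+e^{F(X)/\varepsilon}\big\|_8\,P(\mathcal G^c)^{1/4}\le C\alpha.\end{gathered}\tag{21}$$

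Since $\delta^2\le1/N_0$, we can then choose $N_0$ so that (19) applies to the finitely many constants $C_2$ used below.

*Step 5: conclusion.* By (20) and (21), $\alpha^{\nu^0}\le C\alpha$. The variable $D$ is independent of $(\mathcal L,X^\circ)$. By (19)–(21) and Theorem 1, the second moment of one sample satisfies

$$E[\mathcal Le^{2F(\hat X)/\varepsilon}]\le C\,E[e^{CD/\varepsilon};\mathcal D]\;E[\mathcal Le^{2F(X^\circ)/\varepsilon}]+C\alpha^2\le C\alpha^2.$$

The conditional mean of a sample is $\hat\alpha=E[e^{F(\hat X)/\varepsilon}\mid\mathcal F^N]$. By (20),

$$|\hat\alpha-\alpha|\le C\alpha\,\frac D\varepsilon\,e^{CD/\varepsilon}1_{\mathcal D}+E\big[|e^{F(\hat X)/\varepsilon}-e^{F(X)/\varepsilon}|\,1_{\mathcal G^c}\mid\mathcal F^N\big].$$

The first term has $L^2$ norm at most $C\alpha\delta$, by (17) and (19).

For the second term, (2), (17) and (18) give $\|F(\hat X)-F(X)\|_8\le C\varepsilon\delta$. Use $|e^x-e^y|\le|x-y|(e^x+e^y)$, Hölder's inequality and the last bound in (21). Its $L^2$ norm is then also at most $C\alpha\delta$.

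Conditioning on the particles, we conclude that

$$\mathbf E|\hat\theta-\alpha|^2\le\frac1ME[\mathcal Le^{2F(\hat X)/\varepsilon}]+E|\hat\alpha-\alpha|^2\le C\alpha^2\Big(\frac1M+\delta^2\Big).\qquad∎$$

## 7. Proof of Theorem 3

Put $J_\Lambda(u)=\Lambda\min(G(u),0)-\frac12|u|^2$. The continuity statements of Section 4 apply to $G$. In particular, the infimum $I$ is attained and is positive.

*Step 1: exact penalisation.* Suppose that, for arbitrarily large $\Lambda$, a maximiser $v$ of $J_\Lambda$ had $G(v)<0$. Then $v=\Lambda\nabla G(v)$, $|v|^2\le2I$ and $|G(v)|\le I/\Lambda$. A weak limit point would be a minimiser for $I$ with $\nabla G=0$, which is excluded. Hence $\max J_{\Lambda_0}=-I$ for some $\Lambda_0$.

Set $\Lambda=\Lambda_0+1$ and $J=J_\Lambda$. On bounded sets,

$$J(u)\le-I-c|G(u)|.\tag{22}$$

If $G(u)\le0$, this follows from $J=J_{\Lambda_0}+G$. If $G(u)>0$, it follows because $G((1-c'G(u))u)\ge0$ for a small constant $c'$.

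By (22), any sequence with $J\to-I$ has a subsequence converging weakly to a minimiser $u^\dagger$, with convergence of norms. The convergence is therefore strong. The Lagrange condition gives $u^\dagger=\lambda^\dagger\nabla G(u^\dagger)$ with $\lambda^\dagger>0$. Also $\lambda^\dagger\le\Lambda_0$, because $u^\dagger$ maximises $J_{\Lambda_0}$. Consequently, whenever $J(u)$ is close enough to $-I$,

$$|u|\ge c,\qquad|\nabla G(u)|\ge c,\qquad\lambda(u):=\frac{\langle u,\nabla G(u)\rangle}{|\nabla G(u)|^2}\in[0,\Lambda].\tag{23}$$

*Step 2: parameters.* Put $\beta=\eta/(4\Lambda)$ and $t_\varepsilon=\beta\log(1/\varepsilon)$. The proof of (12) did not use differentiability of $F$, and $1_{\{g\ge0\}}\le e^{F/\varepsilon}$. Choose $\rho\ge\sqrt{2I}+1$ and $R$ so that (12) holds with $p=2$ and $\Theta_0=2I+1$. Require also $P(\|X^u\|>R)\le e^{-1/\varepsilon}$ for $|u|\le r$. Then choose $n$ so that (10) holds for the remainder $\mathcal R^u$ of $g$, with $\lambda=2\Lambda+1/\beta$.

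Call $j$ *active* if $w_j\ge\varepsilon^ke^{-I/\varepsilon}$. For small $\varepsilon$, some cell contains a minimiser, so $S\ge e^{-I/\varepsilon}$. The inactive cells thus have total weight at most $C\sqrt\varepsilon\,S$. Active cells satisfy (23), and (22) gives $|G(u_j)|\le C\varepsilon\log(1/\varepsilon)$ for them.

*Step 3: lower bound.* Let $u=u_j$ be active, and let $\perp$ denote projection orthogonal to $\nabla G(u)$. Write

$$g(X^u)/\varepsilon=T+\mathcal R^u,\qquad T=G(u)/\varepsilon+W(\nabla G(u))/\sqrt\varepsilon.$$

By (23), the likelihood ratio, written in terms of the shifted Brownian motion, satisfies

$$\exp\Big(-\frac{|u|^2}{2\varepsilon}-\frac{W(u)}{\sqrt\varepsilon}\Big)\ge w_j\exp\Big(-\lambda(u)T-\frac{W(u^\perp)}{\sqrt\varepsilon}\Big).$$

Consider the event

$$O=\{t_\varepsilon\le T\le t_\varepsilon+1\}\cap\Big\{W(u^\perp)\le0,\ \max_i|W(e_i^\perp)|\le\tfrac12\Big\}.$$

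Its two factors are independent. The first has probability at least $c\sqrt\varepsilon$, because $T$ has mean $O(\log(1/\varepsilon))$ and standard deviation of order $\varepsilon^{-1/2}$. The second has probability at least $\frac12P(|\xi|\le\frac12)$, by symmetry and because $(W(e_i^\perp))_i$ has covariance at most the identity.

On $O$ we have $W(\nabla G(u))=O(\sqrt\varepsilon\log(1/\varepsilon))$, so $|\xi|_\infty\le1$ for small $\varepsilon$. By (10) and the choice of $R$, $P(O\cap\{|\mathcal R^u|>t_\varepsilon\})\le C\varepsilon$. On the rest of $O$ we have $g(X^u)\ge0$. With $B_j$ as in Section 5, it follows that

$$P(\{g(X^\nu)\ge0\}\cap B_j)\ge c\,\varepsilon^{1/2+\Lambda\beta}w_j.$$

Summing over active cells gives

$$p_\varepsilon\ge c\,\varepsilon^{1/2+\Lambda\beta}S.\tag{24}$$

*Step 4: upper bound.* For each $j$ there is $\lambda_j\in[0,\Lambda]$ such that $\lambda_jG(u_j)=\Lambda\min(G(u_j),0)$ and

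$$\langle\lambda_j\nabla G(u_j)-u_j,\,v-u_j\rangle\le0\qquad\text{for all admissible }v.$$

If $G(u_j)\ne0$, this is the ordinary first-order condition. If $G(u_j)=0$, the directional derivative of $J$ is the minimum of the left side over $\lambda_j\in[0,\Lambda]$. The minimax theorem then supplies one $\lambda_j$ for all $v$.

Let $V=\log(w_j^{-1}dP/dP_{u_j})$. Identity (13), applied to $\lambda_jg$, shows that $V\le\Lambda|\tilde{\mathcal R}|$ on $A_j\cap\{g\ge0\}$. By (10),

$$m_j:=E_{P_{u_j}}\big[e^{2V};\ A_j,\ g\ge0,\ \|X^\nu\|\le R\big]\le C.$$

For active $j$, the Gaussian variable $V$ has density at most $C\sqrt\varepsilon$. Split according to whether $|\tilde{\mathcal R}|\le t_\varepsilon$, and use (10) on the complement. This gives $m_j\le C\varepsilon^{1/2-2\Lambda\beta}+C\varepsilon$. Therefore

$$\mathbf EZ^2\le2S\sum_jw_jm_j+Ce^{-(2I+1)/\varepsilon}\le C\varepsilon^{1/2-2\Lambda\beta}S^2.$$

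By (24), this is at most $C\varepsilon^{-1/2-4\Lambda\beta}p_\varepsilon^2=C\varepsilon^{-1/2-\eta}p_\varepsilon^2$. ∎

## 8. Proofs of Propositions 4 and 5

**Proof of Proposition 4.** Under $Q$, the vector $\xi$ has covariance $(1+1/\varepsilon)\mathrm{Id}$, and the Brownian bridges are unchanged. Hence

$$\frac{dP}{dQ}=(1+1/\varepsilon)^{k/2}\exp\Big(-\frac{|\xi|^2}{2(1+\varepsilon)}\Big).$$

The prefactor is $e^{o(1/\varepsilon)}$.

Let $\mathcal E_l(w)=l\sum_{i=1}^l|w_{i/l}-w_{(i-1)/l}|^2$. Along powers of two, $\mathcal E_l$ increases to $\mathcal E(w)=\int_0^1|\dot w|^2dt$, which is infinite outside the Cameron–Martin space. Also $\varepsilon|\xi|^2=\mathcal E_n(\sqrt\varepsilon W)$.

We use Schilder's theorem with Varadhan's lemma, in the form given in [3]. For continuous $\phi$ with values in $[-\infty,\infty)$ and $\phi\le C(1+\|w\|^a)$,

$$\varepsilon\log E\,e^{\phi(\sqrt\varepsilon W)/\varepsilon}\to\sup\big(\phi-\tfrac12\mathcal E\big).$$

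For each fixed power of two $l$, this gives

$$\limsup_{\varepsilon\to0}\varepsilon\log E\Big[e^{2\Psi(\sqrt\varepsilon W)/\varepsilon}\frac{dP}{dQ}\Big]\le\sup\Big(2\Psi-\tfrac12(1-1/l)\mathcal E_l-\tfrac12\mathcal E\Big).$$

The functions on the right have compact superlevel sets and decrease to $2\Psi-\mathcal E$. Their suprema therefore decrease to

$$\sup(2\Psi-\mathcal E)=\lim_{\varepsilon\to0}2\varepsilon\log E\,e^{\Psi(\sqrt\varepsilon W)/\varepsilon}.$$

Jensen's inequality gives the reverse bound. ∎

**Proof of Proposition 5.** Let $P^\star$ be $P$ weighted by the payoff and normalised. By Cauchy–Schwarz, every event $B$ satisfies

$$\mathsf R\ge P^\star(B)^2/Q(B).\tag{25}$$

(a) Take $n=k$ and $z=\sqrt\varepsilon\xi$, which is a linear function of the path $X$. Let $F=\frac12|z|^2\chi(z)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on the unit ball, and $\chi=0$ outside the ball of radius 2. Under $P^\star$, the density of $z$ is proportional to $e^{-(1-\chi)|z|^2/(2\varepsilon)}$. It is thus at least $c$ on the unit ball.

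Under $Q$, the law of $z$ is a mixture of at most $K$ Gaussians with covariance $\varepsilon\,\mathrm{Id}$. At least half of the unit ball, by volume, lies at distance at least $(2K)^{-1/k}$ from all their centres. Let $B$ be the event that $z$ lies in this set. Then $P^\star(B)\ge c$ and $Q(B)\le C\exp(-cK^{-2/k}/\varepsilon)$. Apply (25).

(b) Write $|W|_s$ for the $L^s[0,1]$ norm. For small $r$, the Brownian small-ball estimates [21] state that

$$e^{-C/r^2}\le P(|W|_s\le r)\le e^{-c/r^2}.$$

Choose $r$ with $\varepsilon^{s/2-1}r^s=r^{-2}$, so that $r^{-2}=\varepsilon^{-(2-s)/(2+s)}$. Then $\alpha\ge e^{-(C+1)/r^2}$. For $B=\{|W|_s\le K_0r\}$ with $K_0$ a large constant,

$$P^\star(B^c)\le e^{(C+1-K_0^s)/r^2}\le\tfrac12.$$

Anderson's inequality says that a shift cannot increase the centred Gaussian measure of a symmetric convex set. Hence $Q(B)\le P(B)\le e^{-c/(K_0r)^2}$. Apply (25).

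(c) Take $B=\{\varepsilon^{-1/2}\le W_1\le\varepsilon^{-1/2}+\sqrt\varepsilon\}$. Then $P^\star(B)\ge1-e^{-1}$. Under every shift, $W_1$ has density at most 1, so $Q(B)\le\sqrt\varepsilon$. Apply (25).

(d) Take $b(t,x,\mu)=\int y\,\mu(dy)$, $\sigma=1$, $x_0=0$ and $F(x)=x_1$. The true mean is zero. The empirical mean $\bar m$ solves $d\bar m=\bar m\,dt+\sqrt{\varepsilon/N}\,dB$ for a Brownian motion $B$. Hence

$$\mathbf E[\hat\theta\mid\mathcal F^N]=\alpha e^U,\qquad U=\varepsilon^{-1}\int_0^1\bar m_t\,dt.$$

The variable $U$ is centred Gaussian with variance $c/(\varepsilon N)$, where $c=\int_0^1(e^t-1)^2dt$. The relative mean square error is at least $\operatorname{Var}(e^U)\ge e^{c/(\varepsilon N)}-1$. ∎
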